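\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Mechanical instability of classical solids beyond self-consistent
phonons: a cumulant criterion for the spinodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability limit of an overheated nearest-neighbor fcc solid
with a free energy functional that keeps the anharmonicity of each bond to
all orders. Its minimum obeys the same rigorous upper and lower bounds as
the true free energy. Under an explicit condition, the functional is exact
for a random network with the same number of bonds per degree of freedom.
Within this theory the solid is stable, for any pair potential, when
$c_3^2+c_4<2$, where $c_3$ and $c_4$ are the skewness and the excess kurtosis
of the bond length. No shear or finite-wavelength instability comes earlier.
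For Morse bonds at zero pressure we prove that a spinodal exists and lies
strictly below that of self-consistent phonon theory (SCPT). A short
quadrature places it at $0.78$ well depths instead of $1.47$, or about $1.4$
times the melting temperature of Argon. We also show that the breakdown of
the self-consistent solution is not a separate mechanism, because the
compressibility diverges before it is reached.
\end{abstract}

\maketitle

\section{Introduction}

A crystal without free surfaces or defects can be heated past its melting
temperature $T_m$. It remains metastable as long as it is a local minimum of
the free energy. Three classical proposals attribute the loss of this
minimum to large vibrations,\cite{Lindemann} to a diverging
compressibility,\cite{Herzfeld} and to a vanishing shear
modulus.\cite{Born} Experiments and simulations put the limit of overheating
between $T_m$ and about $1.5\,T_m$.\cite{Luo}

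The standard microscopic approach is self-consistent phonon theory (SCPT),
which Plakida and Sikl\'os applied to this problem.\cite{Plakida} Using its
Einstein version, Rastelli and Cappelluti\cite{RC} distinguished two
mechanisms. At low pressure they found a spinodal temperature $T_S$, where
the compressibility $\kappa_T$ and the expansion coefficient $\alpha$ diverge
with a fitted exponent $\zeta\simeq0.6$. At fixed volume or high pressure
they found that the solution disappears at a temperature $T^*$, with no
thermodynamic precursor. For rare gases they obtained
$T_S\simeq2.75\,T_m$. They suggested that phonon dispersion and higher
anharmonic terms might bring this value down to the observed range.

Several schemes restore anharmonic terms that SCPT
omits.\cite{Goldman,Dodgson,Karasevskii} The closest result is that of
Zubov,\cite{Zubov} who used a quartic self-consistent field with perturbative
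corrections. For Argon he found numerically $T_S=118$~K and
$\zeta\simeq0.5$, with the bulk modulus vanishing first. Non-Gaussian bond
distributions are also the basis of recent mean-field models of anharmonic
free energies.\cite{Swinburne} To our knowledge, these works give neither a
stability criterion independent of the potential nor a model for which the
predicted instability is exact.

Here we obtain both. Our central formula gives the isothermal stiffness per
bond, $K\propto1/\kappa_T$, in terms of the variance $s$, the skewness $c_3$
and the excess kurtosis $c_4$ of the bond length:
\begin{equation}
K=\frac{k_BT}{2s}\;\frac{2-c_4-c_3^2}{2-c_4+c_3^2}.
\label{eq:main}
\end{equation}
The numerator vanishes at $T_S$ and the denominator at $T^*$. We prove that
$c_3>0$ for Morse and Lennard-Jones bonds at every pressure $P\ge0$, so the
spinodal always comes first. For the fcc lattice our theory is a mean-field
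approximation. For a random network it gives the spinodal exactly, and SCPT
overestimates that temperature by a factor $1.9$.

Section~\ref{s:model} introduces the functional, the bounds and the solvable
network. Section~\ref{s:results} treats constant volume and constant
pressure. Section~\ref{s:phase} discusses the phase diagram, and
Sec.~\ref{s:concl} compares the results with Argon.

\section{The model}
\label{s:model}

We take $N$ classical atoms on an fcc lattice in a periodic cubic box, joined
by $M=6N$ nearest-neighbor bonds. The pair potential $U(r)$ has its minimum
at $r_0$, and we write $\phi(x)=U(r_0+x)$. In the usual leading-term
approximation, the elongation of the bond $b=(i,j)$ with direction
${\bf n}_b$ is linear in the displacements:
\begin{equation}
H=\sum_b\phi(\ell+\xi_b),\qquad
\xi_b={\bf n}_b\cdot({\bf u}_i-{\bf u}_j).
\label{eq:H}
\end{equation}
Here $r_0+\ell$ is the lattice spacing. The function $\phi$ is never
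expanded. We set $k_B=1$ and $\beta=1/T$, omit the kinetic energy, and drop
terms of relative order $1/N$.

The vector $\xi$ satisfies $\sum_b\xi_b=0$ and ranges over a subspace
$\mathcal E\subset\mathbb R^M$ of dimension $n=3N=M/2$. All bonds are
equivalent, so the orthogonal projector $\Pi$ on $\mathcal E$ has
\begin{equation}
\Pi_{bb}=n/M=1/2.
\label{eq:half}
\end{equation}
Let $f(\ell,T)$ be the free energy per bond, $p=-\partial_\ell f$ and
$K=\partial_\ell^2f$. In this linearized geometry
$P=2\sqrt2\,p/r_0^2$ and $1/\kappa_T=2\sqrt2\,K/3r_0$.

\subsection{The functional at fixed volume}

Let $\rho(x)$ be a bond-length density with mean $\ell$, variance $s$ and
entropy $S[\rho]=-\int\rho\ln\rho$. Its distance from a Gaussian is measured
by $J[\rho]=\frac12\ln(2\pi\ee s)-S[\rho]\ge0$. We define
\begin{equation}
\Phi_w[\rho]=\beta\av{\phi}-\tfrac14\ln s+wJ[\rho],
\label{eq:Phi}
\end{equation}
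where $w=\infty$ means that $\rho$ must be Gaussian. With a convenient
additive constant, the exact free energy is
\begin{equation}
\beta f=\min\frac{\beta\av{H}-S_{\rm tot}}{M}+\tfrac14\ln(4\pi\ee).
\label{eq:gibbs}
\end{equation}
The minimum is over all densities on $\mathcal E$, and $S_{\rm tot}$ is their
entropy.

A Gaussian with covariance $2s\Pi$ has bond variance $s$ and
$S_{\rm tot}/M=\frac14\ln(4\pi\ee s)$. Hence $\beta f\le\min\Phi_\infty$.
This is SCPT with the full phonon dispersion. The Einstein model gives the
same function of $s$ up to a constant, so dispersion alone does not change
$T_S$ in the model (\ref{eq:H}).

For a lower bound we use the entropy form of the Brascamp--Lieb
inequality.\cite{BL} If unit vectors $v_b$ satisfy $c\sum_bv_bv_b^T=1$, then
every random vector $X$ with a density and finite variance obeys
$S(X)\le c\sum_bS(v_b\cdot X)$. Let $e_b$ be the coordinate vectors of
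$\mathbb R^M$. By Eq.~(\ref{eq:half}) we may take $v_b=\sqrt2\,\Pi e_b$ and
$c=1/2$, so that $v_b\cdot\xi=\sqrt2\,\xi_b$. For the exact Gibbs state, with
bond density $\rho$, this gives
\[
\frac{S_{\rm tot}}{M}\le\tfrac12S[\rho]+\tfrac14\ln2
=\tfrac14\ln(4\pi\ee s)-\tfrac12J[\rho].
\]
Therefore, at every temperature and volume,
\begin{equation}
\inf\Phi_{1/2}\le\beta f\le\inf\Phi_\infty .
\label{eq:bounds}
\end{equation}

We adopt $w=1$, for a reason given in Sec.~\ref{s:network}. Since $J\ge0$,
the infimum of $\Phi_1$ also obeys the bounds (\ref{eq:bounds}). The
stationary densities of $\Phi_1$ are
\begin{equation}
\rho(x)\propto\exp\Big\{-\beta[\phi(x)+px]-\frac{(x-\ell)^2}{2\sigma^2}\Big\},
\label{eq:rho}
\end{equation}
where $p$ is the multiplier of the mean and
\begin{equation}
\av{x}=\ell,\qquad\sigma^2=2s.
\label{eq:sc}
\end{equation}
One bond is thus treated exactly in a self-consistent harmonic medium. This
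idea also underlies vibrational dynamical mean-field theory\cite{Shih} and
expectation-consistent inference.\cite{Opper}

\subsection{Extension to fixed pressure}

At fixed pressure we add $\beta p\av{x}$ to $\Phi_1$ and release the mean.
Up to a constant,
\[
\tfrac14\ln s=\min_{\ell,\sigma}
\Big[\frac{\av{(x-\ell)^2}}{2\sigma^2}+\tfrac12\ln\sigma\Big].
\]
We can then minimize over $\rho$ first. Again up to a constant, the result is
\begin{equation}
G(\ell,\sigma)=-\ln\mathbb E\,F(\ell+\sigma g)-\tfrac12\ln\sigma,
\label{eq:G}
\end{equation}
where $F(x)=\ee^{-\beta[\phi(x)+px]}$ and $g$ is a standard normal variable.
The stationarity conditions of $G$ are Eqs.~(\ref{eq:sc}). Whereas SCPT
smears the potential, Eq.~(\ref{eq:G}) smears the Boltzmann factor. This
device goes back to Fixman\cite{Fixman} and is familiar in the theory of
glasses.\cite{Glass}

\subsection{An exactly solvable network}
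\label{s:network}

We now keep the count $M=2n$ and randomize the geometry. Let
$u\in\mathbb R^n$ and $x_b=\ell+g_b\cdot u$, where the $g_b$ are independent
standard normal vectors, drawn once and then frozen. The partition function
at vibration amplitude $\sigma$ is
\begin{equation}
Z(\ell,\sigma)=\sigma^n\Big\langle\prod_bF(x_b)\Big\rangle_{|u|=\sigma},
\end{equation}
with a uniform average over the sphere. Thus $-M^{-1}\ln Z$ is the exact
Landau free energy of the network, in units of $T$. Averaging over the $g_b$
gives $\mathbb EZ=\ee^{-MG}$. By Jensen's inequality,
\begin{equation}
-M^{-1}\mathbb E\ln Z\ge G.
\label{eq:jensen}
\end{equation}

We prove equality on the curve $\partial_\ell G=0$ by the second moment
method, as used for perceptrons.\cite{APZ} Two independent directions have
overlap $q$ with density $C_n(1-q^2)^{(n-3)/2}$, where $C_n\le\sqrt n$.
Mehler's formula gives
\begin{equation}
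\frac{\mathbb EZ^2}{(\mathbb EZ)^2}
=C_n\!\int_{-1}^1\!dq\,(1-q^2)^{\frac{n-3}{2}}\,\Psi(q)^{2n},
\label{eq:second}
\end{equation}
with $\Psi(q)=\sum_ma_mq^m\ge0$ and
$a_m=\av{{\rm He}_m((x-\ell)/\sigma)}^2/m!$. The Hermite polynomials are
averaged with the density (\ref{eq:rho}). We have $a_0=1$, and $a_1=0$ when
$\partial_\ell G=0$. Define
\[
R=\Psi(1)=\frac{\mathbb E\,F(\ell+\sigma g)^2}
{[\mathbb E\,F(\ell+\sigma g)]^2}.
\]
Then $\Psi\le1+a_2q^2+(R-1-a_2)|q|^3$, whereas
$(1-q^2)^{-1/4}\ge1+q^2/4+5q^4/32$. By the inequality of arithmetic and
geometric means, $\Psi\le(1-q^2)^{-1/4}$ provided that
\[
R-1-a_2<\sqrt{5(1-4a_2)/32}.
\]
At a solution of Eqs.~(\ref{eq:sc}) we have $a_2=1/8$, and this condition
reads
\begin{equation}
R<\frac{9+\sqrt5}{8}\simeq1.405 .
\label{eq:R}
\end{equation}
If it holds at the solution, it holds nearby by continuity. We bound $2n-6$
of the factors $\Psi$ in Eq.~(\ref{eq:second}) in this way, and the other six
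by $R$. The ratio is then at most $2R^6\sqrt n$. The Paley--Zygmund
inequality gives $Z\ge\mathbb EZ/2$ with probability at least
$1/(8R^6\sqrt n)$.

Next, let $Z_b$ be the partition function with bond $b$ removed. The quantity
$\ln(Z/Z_b)$ is at most $\ln\max F$. By Jensen's inequality it is at least
the average of $-\beta[\phi(x_b)+px_b]$ in the system without $b$. That
system is independent of $g_b$. Hence $\ln(Z/Z_b)$ has a bounded second
moment whenever $F$ is bounded and $\phi^2$ has finite Gaussian averages, as
for Morse bonds with $p\ge0$. The Efron--Stein inequality\cite{BLM} now gives
\[
{\rm Var}\ln Z\le\sum_b\mathbb E\ln^2(Z/Z_b)=O(n).
\]
By Chebyshev's inequality, an event of probability of order $n^{-1/2}$
contains a sample with $\ln Z-\mathbb E\ln Z=O(n^{3/4})$. Therefore
$\mathbb E\ln Z\ge\ln\mathbb EZ-O(n^{3/4})$, and $-M^{-1}\ln Z\to G$ in
probability on the curve $\partial_\ell G=0$.

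This curve minimizes $G$ locally in $\ell$ [see Eq.~(\ref{eq:hess})], and
Eq.~(\ref{eq:jensen}) holds everywhere. We conclude that {\em near any
solution obeying Eq.~(\ref{eq:R}), the exact quenched free energy of the
network, minimized locally over $\ell$, converges to $\min_\ell G$.} SCPT
with an isotropic Gaussian gives $\Phi_\infty$ for this network, as it does
for the lattice.

\section{Results}
\label{s:results}

When a specific potential is needed we use the Morse form
\begin{equation}
\phi(x)=\ee^{-2x}-2\ee^{-x}.
\label{eq:morse}
\end{equation}
Energies are in units of the well depth $U_0$, and lengths in units of the
range $1/\gamma$. For Argon, $U_0=146.8$~K, $\gamma=1.55$~\AA$^{-1}$ and
$r_0=3.76$~\AA.\cite{RC} For a solution of Eqs.~(\ref{eq:rho}) and
(\ref{eq:sc}) we write $z=(x-\ell)/\sqrt s$, $c_3=\av{z^3}$ and
$c_4=\av{z^4}-3$.

\subsection{Constant volume}
\label{s:volume}

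We first expand the functional around a solution, for an arbitrary potential.
Let $I(m_1,m_2)$ be the minimum of $\beta\av{\phi+px}-S$ at given
$\av{z}=m_1$ and $\av{z^2}=m_2$. This is a Legendre transform. At the
solution its gradient is $(0,-1/4)$. Its Hessian is the inverse of the
covariance matrix of $(z,z^2)$, whose determinant is
\[
d=2+c_4-c_3^2>0.
\]
Change the mean by $A\sqrt s$ and the variance by $Bs$, so that $m_1=A$ and
$m_2=1+B+A^2$. Up to a constant,
$\Phi_1+\beta p\av{x}=I+\frac14\ln(1+B)$. The linear terms cancel. The
quadratic ones equal $\mathcal D/2$, with
\begin{equation}
\mathcal D(A,B)=\frac{A^2}{2}+\frac{(B-c_3A)^2}{d}-\frac{B^2}{4}.
\label{eq:D}
\end{equation}

At fixed volume $A=0$. The solution is then a nondegenerate minimum for
$d<4$, and it can disappear only when
\begin{equation}
c_4-c_3^2=2\qquad(T=T^*).
\label{eq:Tstar}
\end{equation}
The determinant of the form $\mathcal D$ is $(2-c_4-c_3^2)/8d$. Dividing by
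the coefficient $1/d-1/4$ of $B^2$ gives
$\min_B\mathcal D(1,B)=Ks/T$, which is Eq.~(\ref{eq:main}). The form is
positive definite if and only if
\begin{equation}
c_3^2+c_4<2.
\label{eq:crit}
\end{equation}

The same condition controls shear and nonuniform perturbations. Give each
bond its own density $\rho_b$, and let $C$ be any covariance matrix on
$\mathcal E$, with ${\rm Var}\,\rho_b=C_{bb}$. The functional becomes
\begin{equation}
\sum_b\big\{\beta\av{\phi+px}_{\rho_b}+J[\rho_b]\big\}
-\tfrac12\ln{\det}_{\mathcal E}\,C .
\end{equation}
For Gaussian $\rho_b$ this is unrestricted SCPT. The uniform solution, with
$C=2s\Pi$, is stationary. Setting $B_b=\delta C_{bb}/s$, its second variation
is
\begin{equation}
\sum_b\Big[\mathcal D(A_b,B_b)-\frac{B_b^2}{4}\Big]
+\frac{{\rm tr}\,\delta C^2}{8s^2}.
\label{eq:allmodes}
\end{equation}
Since $\delta C=\Pi\,\delta C$, the Cauchy--Schwarz inequality and
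Eq.~(\ref{eq:half}) give
\[
(\delta C_{bb})^2=(\Pi e_b\cdot\delta C\,e_b)^2
\le\tfrac12(\delta C^2)_{bb}.
\]
Hence Eq.~(\ref{eq:allmodes}) is at least $\sum_b\mathcal D(A_b,B_b)$, with
equality for uniform perturbations. {\em No strain, static displacement or
change of the phonon covariance destabilizes the solid while
Eq.~(\ref{eq:crit}) holds.}

The boundary of Eq.~(\ref{eq:crit}) meets Eq.~(\ref{eq:Tstar}) only at
$c_3=0$. We now exclude this case. Take any density proportional to
$\exp[-\beta\phi-hx-(x-m)^2/2\sigma^2]$ that has mean $m$ and $h\ge0$. For
$t>0$ let $L(t)=\ln[\rho(m+t)/\rho(m-t)]$. For the Morse potential,
\begin{equation}
\frac{L(t)}{\sinh t}=4\beta\big(\ee^{-2m}\cosh t-\ee^{-m}\big)
-\frac{2ht}{\sinh t},
\end{equation}
which is strictly increasing. So $\Delta(t)=\rho(m+t)-\rho(m-t)$ changes sign
at most once, from negative to positive. Because the mean is $m$, we have
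$\int_0^\infty t\Delta\,dt=0$, and a change does occur, at some $t_0$. Then
\begin{equation}
\av{(x-m)^3}=\int_0^\infty t\,(t^2-t_0^2)\,\Delta(t)\,dt>0.
\label{eq:skew}
\end{equation}
Taking $h=\beta p$ shows that {\em every solution with $P\ge0$ has $c_3>0$.}
The same proof covers the Lennard-Jones potential. One divides $L$ by
$(a-t)^{-6}-(a+t)^{-6}$, with $a=r_0+m$, instead of by $\sinh t$.

\subsection{Constant pressure}
\label{s:pressure}

Let $\tau=\ln\sigma$ and $\psi=(x-\ell)^2/2\sigma^2$. Differentiating
Eq.~(\ref{eq:G}) gives $G_{ij}=\av{\psi_{ij}}-{\rm Cov}(\psi_i,\psi_j)$. At a
solution,
\begin{equation}
G_{\ell\ell}=\frac1{4s},\quad
G_{\ell\tau}=-\frac{c_3}{4\sqrt s},\quad
G_{\tau\tau}=\frac{2-c_4}{4},
\label{eq:hess}
\end{equation}
which reproduces Eq.~(\ref{eq:crit}). We now show that the Morse solid at
$P=0$ does reach this limit, and does so earlier than in SCPT.

Let $Y_\nu=\av{\ee^{-\nu x}}$. Let $m(\nu)$ and $v(\nu)$ be the mean and the
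variance of the tilted density $\rho\,\ee^{-\nu x}/Y_\nu$. Then
$(\ln Y_\nu)''=v=-m'$, and $-v'$ is the third cumulant. The tilted density
has the form used in Eq.~(\ref{eq:skew}), with
\[
h(\nu)=\nu-\frac1{2s}\int_0^\nu v(\nu')\,d\nu'.
\]
In particular $v'(0)<0$. Suppose that $v'$ had a first zero $\nu_0>0$. Then
$v\le s$ on $[0,\nu_0]$, so $h(\nu_0)\ge\nu_0/2$. Equation~(\ref{eq:skew})
would give $v'(\nu_0)<0$, a contradiction. Thus $v$ decreases strictly for
$\nu\ge0$.

Integration by parts with Eqs.~(\ref{eq:rho}) and (\ref{eq:sc}) gives
$\av{\phi'}=0$ and $\av{(x-\ell)\phi'}=T/2$. For the Morse potential these
relations read
\begin{equation}
Y_2=Y_1,\qquad T=4\bar v\,Y_1,\qquad\bar v=\int_1^2v\,d\nu .
\end{equation}
Since $Y_0=1$, the second difference of $\ln Y_\nu$ is
\[
-\ln Y_1=\int_0^1\big[\nu\,v(\nu)+(1-\nu)\,v(1+\nu)\big]d\nu>\bar v .
\]
Every solution therefore obeys
\begin{equation}
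T<4\bar v\,\ee^{-\bar v}\le4/\ee .
\label{eq:upper}
\end{equation}
In SCPT the function $v$ is constant and $T=4s\,\ee^{-s}$. The right-hand
side of Eq.~(\ref{eq:upper}) is thus the SCPT spinodal temperature,
$4/\ee\simeq1.47$. This is within about $5\%$ of the value $1.55$ found in
Ref.~\onlinecite{RC} with the full geometry.

Solutions cannot escape to infinity while $T$ stays away from zero. Indeed,
$s>\bar v>T/4$ bounds $\sigma$ from below, and $\ee^{-\ell}\le Y_1<1$ gives
$\ell>0$. The inequality $T<-4Y_1\ln Y_1$ bounds $Y_1$ from below. Since
$\phi<0$ for $x>\ell$, the normalizing integral of Eq.~(\ref{eq:rho}) exceeds
$\sigma\sqrt{\pi/2}$. Hence
\[
Y_1\le\frac{\sqrt{2/\pi}}{\sigma}\int dx\,
\ee^{-x-\beta\phi(x)}\,\ee^{-(x-\ell)^2/2\sigma^2}.
\]
The function $\ee^{-x-\beta\phi}$ is integrable, so $\sigma$ is bounded from
above. Dominated convergence then bounds $\ell$ as well.

As $T\to0$, we rescale $x$, $\ell$ and $\sigma$ by $\sqrt T$. Up to a
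constant, $G$ converges with its derivatives to its harmonic form, which has
a nondegenerate minimum. A stable branch thus exists at low temperature. By
the implicit function theorem it continues as long as Eq.~(\ref{eq:crit})
holds. By Eq.~(\ref{eq:upper}) and the bounds just derived, it ends at a
solution with $c_3^2+c_4=2$. The denominator of Eq.~(\ref{eq:main}) there is
$2c_3^2>0$. {\em The stable solid at $P=0$ therefore ends at a temperature
$T_S<4U_0/\ee$, where $\kappa_T$ diverges.}

We next determine the form of the singularity. The null vector of
Eq.~(\ref{eq:hess}) is $(\delta\ell,\delta\tau)=(2c_3\sqrt s,2)$. It changes
the density by $\delta\rho=Q\rho$, with
\[
Q=z^2+c_3z-1 .
\]
The mixed derivative of $G$ along this vector and in $\beta$ is
$\av{\phi Q}$. We have $\av{Q}=0$, and integration by parts gives
$\av{\phi'Q}=0$. If $\av{\phi Q}$ vanished too, $Q$ would be orthogonal to
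$1$, $\ee^{-x}$ and $\ee^{-2x}$. This is impossible, because $Q$ has two real
zeros $x_{1,2}$ and the same sign as
$(\ee^{-x}-\ee^{-x_1})(\ee^{-x}-\ee^{-x_2})$.

The Jacobian of the equations $\nabla G=0$ with respect to $(\ell,\tau,T)$
thus has rank two. Their solutions form an analytic curve, which we can
parametrize by $\ell$ because $c_3>0$. On it
$T_S-T\propto|\ell-\ell_S|^k$ for an integer $k\ge2$. By Cramer's rule the
Hessian determinant is proportional to $dT/d\ell$. Therefore
\begin{equation}
|\alpha|\propto\kappa_T\propto(T_S-T)^{-\zeta},\qquad\zeta=1-1/k.
\label{eq:zeta}
\end{equation}
We have $k=2$ when the third derivative of $G$ along the null vector is
nonzero. At a distance $\eta$ along that vector,
$\psi=(z-2c_3\eta)^2\ee^{-4\eta}/4$. Three differentiations give
\begin{equation}
G'''=32+24c_3^2-\av{Q^3}.
\label{eq:third}
\end{equation}

The value of $T_S$ follows from one-dimensional integrals, which we evaluated
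by hand with the trapezoidal rule. Table~\ref{tab:weights} lists the
integrand at
\[
\beta=1.289,\qquad\ell=0.884,\qquad\sigma^{-2}=0.44 .
\]
It gives $\av{x}=0.883$, $s/\sigma^2=0.500$, $c_3=1.008$ and $c_4=0.981$.
Equations~(\ref{eq:sc}) are thus satisfied, and $c_3^2+c_4=1.997$. Shifting
the grid by half a step changes the norm, the mean and the variance by at
most about $2\times10^{-4}$ in relative terms. We obtain
\begin{equation}
T_S\simeq0.776\,U_0 .
\label{eq:TS}
\end{equation}
The same rule traces the approach to this point: $T\simeq0.66$, $0.75$ and
$0.77$ at $\sigma^{-2}=1.2$, $0.70$ and $0.55$.

\begin{table}[t]
\begin{tabular}{c|rrrrr}
\hline\hline
$j$ & \multicolumn{5}{c}{$10^3\,\omega_j$}\\
\hline
$-5,\dots,-1$ & 0.373 & 77.31 & 509.4 & 842.0 & 825.6\\
$0,\dots,4$   & 675.4 & 521.3 & 393.0 & 290.0 & 207.8\\
$5,\dots,9$   & 143.0 & 93.85 & 58.29 & 34.11 & 18.74\\
$10,\dots,14$ & 9.642 & 4.640 & 2.086 & 0.875 & 0.343\\
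$15,\dots,19$ & 0.125 & 0.043 & 0.014 & 0.004 & 0.001\\
\hline\hline
\end{tabular}
\caption{Weights
$\omega_j=\exp[-1.289(1-\ee^{-x_j})^2-0.22(x_j-0.884)^2]$ at
$x_j=0.8+0.4j$. For $m=0,\dots,6$ the sums $\sum_jj^m\omega_j$ are
$4.708$, $0.979$, $33.65$, $110.7$, $1029$, $7.36\times10^3$ and
$6.78\times10^4$. In addition,
$\sum_j\omega_j\exp[-1.289(1-\ee^{-x_j})^2]=3.146$.}
\label{tab:weights}
\end{table}

The table also gives $\av{z^5}=10.0$, $\av{z^6}=35.1$ and $\av{Q^3}=59.4$.
Hence $G'''\simeq-3$ and $\zeta=1/2$. Finally,
\[
R=\frac{\sqrt{2\pi/0.44}\times3.146}{0.4\times4.708^2}=1.34,
\]
which satisfies Eq.~(\ref{eq:R}). {\em Equation~(\ref{eq:TS}) is therefore a
spinodal of the exact free energy of the random network.}

\section{Phase diagram}
\label{s:phase}

In the plane $(c_3^2,c_4)$ the phase diagram is the same for every potential
and pressure. Below the line $c_4=2-c_3^2$ the solid is stable against all
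the perturbations considered above. Between this line and $c_4=2+c_3^2$, the
solution survives at fixed volume but has negative compressibility. It can
disappear only on the second line. The lines meet at $c_3=0$, which
Eq.~(\ref{eq:skew}) excludes. Thus no path with $P\ge0$ reaches $T^*$ from
the stable solid without first crossing the spinodal.

A similar conclusion holds in the model of Ref.~\onlinecite{RC}, with all
neighbors and the full geometry. Let $\theta$ be the logarithm of the mean
square displacement. Up to a function of $T$, the variational free energy of
that work is
\[
F_{\rm v}=W(V,\theta)-\tfrac32NT\theta,
\]
where $W$ is the smeared potential energy. A solution obeys $W_\theta=3NT/2$
and is a minimum when $W_{\theta\theta}>0$. On the line $T^*(V)$ we have
$W_{\theta\theta}=0$. Differentiating the stationarity condition along this
line gives $W_{\theta V}=(3N/2)\,dT^*/dV$. Wherever this slope is nonzero,
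\begin{equation}
\frac{1}{V\kappa_T}=W_{VV}-\frac{W_{\theta V}^2}{W_{\theta\theta}}
\to-\infty\qquad(T\to T^*).
\end{equation}
The bulk modulus must then cross zero before $T^*$. The heat capacity $C_V$
contains the term $T(3N/2)^2/W_{\theta\theta}$ and diverges at $T^*$. The
conflict between such a divergence and stability is known from general
thermodynamics.\cite{Wheeler}

The values of $T^*$ reported in Ref.~\onlinecite{RC} fall from $66.4\,U_0$ to
$6.5\,U_0$ as the solid expands, so the slope is generically nonzero. The
line $T^*(V)$ is therefore bordered by a strip of negative compressibility,
which may be too narrow to see in a numerical plot. High-pressure isobars
meet a spinodal at the edge of this strip. The two mechanisms of
Ref.~\onlinecite{RC} thus reduce to one.

\section{Discussion and conclusions}
\label{s:concl}

We have derived a criterion for the mechanical stability of an overheated
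solid that involves only the shape of the bond-length distribution. Both
cumulants can be extracted from simulations or from x-ray absorption fine
structure, so Eq.~(\ref{eq:main}) can be tested directly.

Table~\ref{tab:argon} collects the results for Argon. With the Morse
parameters of Ref.~\onlinecite{RC} and no adjustment, $T_S$ is halved and
falls within the observed range of overheating. In our model the whole
reduction comes from the non-Gaussian shape of the bond distribution, and
none from phonon dispersion. The temperature and the exponent agree with
Zubov's numerical findings for a different potential.\cite{Zubov} The new
results here are the criterion, its validity for all modes, the bounds
(\ref{eq:bounds}) and (\ref{eq:upper}), and the exactly solvable spinodal.

\begin{table}[t]
\begin{tabular}{lcc}
\hline\hline
 & $T_S$ (K) & $T_S/T_m$\\
\hline
Einstein SCPT, Ref.~\onlinecite{RC} & 228 & 2.75\\
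SCPT for the model (\ref{eq:H}) & 216 & 2.60\\
Self-consistent field, Ref.~\onlinecite{Zubov} & 118 & 1.43\\
This work, Eq.~(\ref{eq:TS}) & 114 & 1.37\\
\hline\hline
\end{tabular}
\caption{Spinodal temperature of Argon at negligible pressure, with
$T_m=83$~K. Reference~\onlinecite{Zubov} uses Lennard-Jones and three-body
forces.}
\label{tab:argon}
\end{table}

For the fcc lattice the choice $w=1$ is an approximation, whose error can be
estimated at low temperature. There $J\simeq c_3^2/12$ and
$s\simeq T/2\phi''$. Minimizing Eq.~(\ref{eq:Phi}) over $c_3$ gives the cubic
anharmonic free energy per atom,
$-(192/3072w)\,T^2(\phi''')^2/(\phi'')^3$. The lattice sum of Maradudin,
Flinn and Coldwell-Horsfall,\cite{MFC} which we have not rederived, has about
$172$ in place of $192/w$. This corresponds to $w\simeq1.1$, whereas SCPT
misses the term entirely.

For general $w$, Eqs.~(\ref{eq:rho}) and (\ref{eq:sc}) hold with
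$\beta\to\beta/w$ and $s/\sigma^2=1-1/(2w)$. At the spinodal we may vary them
at fixed $\sigma$, which gives
$\delta w=\delta\ln s=-\av{\phi Q}\,\delta(\beta/w)$.
Table~\ref{tab:weights} gives $\av{\phi Q}=0.53$, so
$d\ln T_S/dw\simeq0.46$. The lattice correction is thus estimated at about
$+5\%$, or $T_S\simeq120$~K.

Three limitations remain. First, the bounds (\ref{eq:bounds}) concern the
equilibrium free energy of the lattice and do not bound its limit of
metastability. Second, the value (\ref{eq:TS}), the checks of
Eqs.~(\ref{eq:R}) and (\ref{eq:third}), and the identification of this point
with the end of the low-temperature branch rest on the quadrature. The
criterion and the inequality $T_S<4U_0/\ee$ do not. Third, the model omits
further neighbors and the effect of transverse displacements on bond lengths.
These terms may matter at the spinodal, where $\ell\simeq0.15\,r_0$. Under
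strong compression they may also favor a shear instability, which the model
(\ref{eq:H}) does not have.

\begin{thebibliography}{99}
\bibitem{Lindemann} F. A. Lindemann, Phys. Z. {\bf 11}, 609 (1910).
\bibitem{Herzfeld} K. F. Herzfeld and M. Goeppert Mayer, Phys. Rev.
{\bf 46}, 995 (1934).
\bibitem{Born} M. Born, J. Chem. Phys. {\bf 7}, 591 (1939).
\bibitem{Luo} Z. H. Jin, P. Gumbsch, K. Lu, and E. Ma, Phys. Rev. Lett.
{\bf 87}, 055703 (2001); S.-N. Luo {\em et al.}, Phys. Rev. B {\bf 68},
134206 (2003).
\bibitem{Plakida} N. M. Plakida and T. Sikl\'os, Phys. Status Solidi
{\bf 39}, 171 (1970); Acta Phys. Hung. {\bf 45}, 37 (1978).
\bibitem{RC} G. Rastelli and E. Cappelluti, Phys. Rev. B {\bf 84}, 184305
(2011), arXiv:1110.4534.
\bibitem{Goldman} V. V. Goldman, G. K. Horton, and M. L. Klein, Phys. Rev.
Lett. {\bf 21}, 1527 (1968).
\bibitem{Dodgson} M. J. W. Dodgson, V. B. Geshkenbein, M. V. Feigel'man, and
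G. Blatter, arXiv:cond-mat/0007072.
\bibitem{Karasevskii} A. I. Karasevskii and V. V. Lubashenko, Phys. Rev. B
{\bf 66}, 054302 (2002).
\bibitem{Zubov} V. I. Zubov, arXiv:cond-mat/0412755.
\bibitem{Swinburne} T. D. Swinburne {\em et al.}, Phys. Rev. B {\bf 102},
100101(R) (2020); R. Dsouza, T. D. Swinburne, and J. Neugebauer,
arXiv:2611.32609.
\bibitem{BL} E. A. Carlen and D. Cordero-Erausquin, Geom. Funct. Anal.
{\bf 19}, 373 (2009). The geometric form of the inequality is due to K. Ball.
\bibitem{Shih} P. Shih and T. C. Berkelbach, arXiv:2109.00028.
\bibitem{Opper} M. Opper and O. Winther, J. Mach. Learn. Res. {\bf 6}, 2177
(2005).
\bibitem{Fixman} M. Fixman, J. Chem. Phys. {\bf 51}, 3270 (1969).
\bibitem{Glass} J. P. Stoessel and P. G. Wolynes, J. Chem. Phys. {\bf 80},
4502 (1984); G. Parisi, P. Urbani, and F. Zamponi, {\em Theory of Simple
Glasses} (Cambridge University Press, 2020).
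\bibitem{APZ} B. Aubin, W. Perkins, and L. Zdeborov\'a, J. Phys. A {\bf 52},
294003 (2019).
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, {\em Concentration
Inequalities} (Oxford University Press, 2013), Chap.~3.
\bibitem{Wheeler} J. C. Wheeler and R. B. Griffiths, Phys. Rev. {\bf 170},
249 (1968).
\bibitem{MFC} A. A. Maradudin, P. A. Flinn, and R. A. Coldwell-Horsfall,
Ann. Phys. (N.Y.) {\bf 15}, 337 and 360 (1961).
\end{thebibliography}

\end{document}
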